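# Quantized axial charge of interacting staggered fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 1+1D staggered fermion has quantized vector and axial charges, but a local Hamiltonian that conserves both must be free. We remove this restriction without enlarging the Hilbert space. We construct a quantized axial charge that is exactly conserved in a lattice Thirring model at every coupling. On a finite chain, and on all states below a fixed energy, it commutes with the vector charge, and the two densities obey the continuum current algebra exactly. The charge has tails, and we determine how small they can be: for translation-invariant bilinear charges, decay as $e^{-w(|x|)}$ is compatible with interactions if and only if $\int^\infty w(x)x^{-2}dx<\infty$. We then prove that the two charges force gaplessness in the presence of arbitrary interactions and a broad class of ancillas. Every symmetric Hamiltonian on $L$ sites has at least $2^{M-2}$ states within $O(M^2/L)$ of its ground state, which is the Cardy growth of a conformal field theory.

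## I. Introduction

Exact chiral symmetry on the lattice is limited by no-go theorems. For free fermions there is the Nielsen-Ninomiya theorem [1]. In 1+1D, even with interactions, a chain with finite-dimensional sites cannot carry a local action of a compact connected group with a perturbative anomaly [2,3].

Chatterjee, Pace and Shao showed that a good deal survives these theorems [4]. The staggered fermion has two quantized charges, first noticed in Refs. [5], which become the vector and axial charges of a Dirac fermion. They do not commute, and they generate the Onsager algebra. Moreover, every local Hamiltonian that conserves both is gapless.

The proof of gaplessness reveals a drawback, because it works by showing that every such Hamiltonian is *quadratic*. The continuum symmetry allows the Thirring interaction, while its lattice version forbids all interactions. Later work has extended the Onsager symmetry to other free fermions, and its significance for interacting theories has remained unclear [6,7]. A tunable Thirring coupling with exact vector and axial U(1) symmetries has been achieved with infinite-dimensional sites [8,9].

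This suggests the following question: *can a chain with finite-dimensional sites have exact, quantized vector and axial charges together with a tunable interaction, and do these charges still force it to be gapless?*

We answer both parts affirmatively, using one complex fermion per site as in Ref. [4]. Theorem 1 gives the charges and the interacting Hamiltonians. Theorem 2 shows that their locality is optimal among translation-invariant bilinear charges. Theorems 3 and 4 prove gaplessness without solving or classifying the Hamiltonians. Theorem 3 also applies to the original Onsager charges, for which it adds stability under ancillas and a bound for approximate conservation.

## II. The Thirring model and its anomaly in the continuum

The Thirring model is a massless Dirac fermion with the interaction $\lambda\int dx\,\Psi_{\rm L}^\dagger\Psi_{\rm L}\Psi_{\rm R}^\dagger\Psi_{\rm R}$. We will reproduce three of its properties on the lattice.

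First, the integer charges $\mathcal Q^{\rm V}=\mathcal Q^{\rm L}+\mathcal Q^{\rm R}$ and $\mathcal Q^{\rm A}=\mathcal Q^{\rm L}-\mathcal Q^{\rm R}$ are conserved for every $\lambda$.

Second, on a circle of length $L$ the Fourier modes of their densities obey

$$
[\mathcal Q^{\rm V}(p),\mathcal Q^{\rm A}(p')]=-\frac{pL}{\pi}\,\delta_{p+p',0},\tag{1}
$$

with all other commutators zero. This Schwinger term is the chiral anomaly, and it does not depend on $\lambda$. Its sign depends on which Weyl fermion is labeled L.

Third, the number of states with energy below $E_0+E$ grows as $\exp({\rm const}\sqrt{LE})$. The thermal free energy density is correspondingly $-{\rm const}\cdot T^2$.

## III. Axial charges of interacting staggered fermions

Take a ring with an even number $L$ of sites and fermions $c_j=\frac12(a_j+ib_j)$, where $a_j,b_j$ are Majorana operators and $c_{j+L}=-c_j$. Let $\gamma_k=L^{-1/2}\sum_je^{-ikj}c_j$ with $k\in\frac{2\pi}{L}(\mathbb Z+\frac12)$, and let $n_k=\gamma_k^\dagger\gamma_k$. The Fourier modes of $a_j$ and $b_j$ are

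$$
\alpha_k=\gamma_k+\gamma_{-k}^\dagger,\qquad \beta_k=-i(\gamma_k-\gamma_{-k}^\dagger).
$$

The staggered Hamiltonian is

$$
H_0=-i\sum_j\big(c_j^\dagger c_{j+1}+c_jc_{j+1}^\dagger\big)=\sum_{0<k<\pi}2\sin k\,(n_k-n_{-k}).\tag{2}
$$

As in Ref. [4], we label the modes near $k=0$ by L and those near $k=\pi$ by R. The Onsager charges are $Q_n=\frac i2\sum_ja_jb_{j+n}$. The vector charge is $Q^{\rm V}=Q_0$, with density $q_j^{\rm V}=\frac i2a_jb_j$. The axial charge of Ref. [4] is $Q_1=T_bQ_0T_b^{-1}$, where $T_b$ translates the $b_j$ alone, so that $\beta_k\to e^{ik}\beta_k$.

### A. A new quantized axial charge

We replace the phase $e^{ik}$ by one that is constant near both Fermi points. Fix $0<\delta<\pi/8$. Choose a smooth odd function $\theta$ with $\theta(k+2\pi)=\theta(k)+2\pi$ and

$$
\theta(k)=0\ \text{ for }|k|\le\tfrac\pi2-\delta,\qquad\theta(k)=\pi\ \text{ for }|k-\pi|\le\tfrac\pi2-\delta .\tag{3}
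$$

Write $t(k)=e^{i\theta(k)}=\sum_nt_ne^{ikn}$. The $t_n$ are real and decay faster than any power.

The map $\alpha_k\to\alpha_k$, $\beta_k\to t(k)\beta_k$ is a real orthogonal transformation of the Majorana operators, so a unitary $T_\theta$ implements it. We define

$$
q_j^{\rm A}=T_\theta\,q_j^{\rm V}\,T_\theta^{-1}=\frac i2\sum_nt_n\,a_jb_{j+n},\qquad Q^{\rm A}=\sum_jq_j^{\rm A}=\sum_nt_nQ_n .\tag{4}
$$

The densities $q^{\rm A}_j$ commute with one another and have eigenvalues $\pm\frac12$.

To see the structure of this charge, define for $0<k<\pi$

$$
Z_k=n_k+n_{-k}-1,\qquad Y_k=i(\gamma_{-k}\gamma_k-\gamma_k^\dagger\gamma_{-k}^\dagger).
$$

These act as two anticommuting Pauli matrices when the modes $\pm k$ are both empty or both filled, and they vanish otherwise. Substituting $\alpha_k,\beta_k$ into $Q^{\rm A}=\frac i2\sum_kt(k)\alpha_{-k}\beta_k$ gives

$$
Q^{\rm V}=\sum_{0<k<\pi}Z_k,\qquad Q^{\rm A}=\sum_{0<k<\pi}\big(\cos\theta(k)\,Z_k+\sin\theta(k)\,Y_k\big).\tag{5}
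$$

Both charges have integer spectra, and $e^{i\pi Q^{\rm V}}=e^{i\pi Q^{\rm A}}$. Both commute with $H_0$, because $n_k-n_{-k}$ vanishes on the states where $Z_k$ and $Y_k$ act.

The charges do not commute with each other, in agreement with the no-go theorems. However, their commutator involves only modes within $\delta$ of $\pm\pi/2$, at the top and bottom of the band. In particular, $\|[Q^{\rm V},Q^{\rm A}]\|\le2(\delta L/\pi+1)$.

### B. Exact symmetries of a lattice Thirring model

Let $f$ be a smooth, real, even, $2\pi$-periodic function, supported in $|k|\le\frac\pi2-2\delta$ and equal to 1 for $|k|\le\frac\pi2-4\delta$. Define

$$
\psi_{{\rm L},j}=\frac1{\sqrt L}\sum_kf(k)e^{ikj}\gamma_k,\qquad\psi_{{\rm R},j}=\frac{(-1)^j}{\sqrt L}\sum_kf(k-\pi)e^{ikj}\gamma_k .
$$

These operators are localized at $j$, with tails that decay faster than any power. By Eqs. (3) and (5), they carry exactly the charges of continuum Weyl fermions:

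$$
[Q^{\rm V},\psi^\dagger_{{\rm L},j}]=[Q^{\rm A},\psi^\dagger_{{\rm L},j}]=\psi^\dagger_{{\rm L},j},\qquad[Q^{\rm V},\psi^\dagger_{{\rm R},j}]=-[Q^{\rm A},\psi^\dagger_{{\rm R},j}]=\psi^\dagger_{{\rm R},j}.\tag{6}
$$

We call $V$ a *chiral interaction* if it is a Hermitian polynomial in these operators in which each monomial has as many $\psi_{\rm L}$ as $\psi_{\rm L}^\dagger$, and as many $\psi_{\rm R}$ as $\psi_{\rm R}^\dagger$. The main example is the lattice Thirring model

$$
H=H_0+\lambda\sum_j\rho_{{\rm L},j}\,\rho_{{\rm R},j},\qquad\rho_{{\rm L},j}=\tfrac12[\psi^\dagger_{{\rm L},j},\psi_{{\rm L},j}],\quad\rho_{{\rm R},j}=\tfrac12[\psi^\dagger_{{\rm R},j},\psi_{{\rm R},j}].\tag{7}
$$

Let $F$ be the set of momenta at distance less than $2\delta$ from $\pm\pi/2$. The *frozen subspace* $\mathcal H_{\rm fr}$ consists of the states in which the modes of $F$ near $\pi/2$ are empty and those near $-\pi/2$ are filled. The remaining momenta form two windows, around $0$ and $\pi$. Let $N_{\rm L}$ and $N_{\rm R}$ be the sums of $n_k-\frac12$ over these windows. Finally, set $Q^{\rm V,A}(p)=\sum_je^{ipj}q_j^{\rm V,A}$ for $p\in\frac{2\pi}L\mathbb Z$.

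**Theorem 1.** *Let $H=H_0+V$, where $V$ is a chiral interaction of any strength, and let $E_0$ be its ground state energy.*

*(a) $H$ commutes with $Q^{\rm V}$ and $Q^{\rm A}$.*

*(b) Every eigenstate with energy below $E_0+2\cos2\delta$ lies in $\mathcal H_{\rm fr}$. Both charges preserve $\mathcal H_{\rm fr}$. There they commute and equal $N_{\rm L}+N_{\rm R}$ and $N_{\rm L}-N_{\rm R}$, respectively.*

*(c) For $|p|,|p'|\le\delta/2$ and every $|\Phi\rangle\in\mathcal H_{\rm fr}$,*

$$
[Q^{\rm V}(p),Q^{\rm A}(p')]\,|\Phi\rangle=-\frac{pL}\pi\,\delta_{p+p',0}\,|\Phi\rangle .\tag{8}
$$

*The $Q^{\rm V}(p)$ commute among themselves, and so do the $Q^{\rm A}(p)$.*

Part (a) follows from Eq. (6). For (b), note that the modes in $F$ enter $H$ only through the decoupled term $\sum_{k\in F}2\sin k\,n_k$. This term has the frozen configuration as its unique ground state, with a gap of at least $2\cos2\delta$. For $k\in F$, both $Z_k$ and $Y_k$ annihilate frozen states, so Eq. (5) gives the stated charges. Part (c) is proved in Appendix A.

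Equation (8) is the continuum anomaly (1), with no correction from the coupling or the system size. A commutator of finite matrices is traceless, so it cannot be a nonzero constant on the whole Hilbert space [4]. There is no conflict, because the operators $Q^{\rm V,A}(p)$ need not preserve $\mathcal H_{\rm fr}$.

### C. From the lattice to the Thirring spectrum

On the modes where $f=1$, the interaction in Eq. (7) has the same momentum-space vertex as the continuum Thirring term. Its effect is visible in the finite-size spectrum.

Consider the lowest state with given small $N_{\rm L},N_{\rm R}$. At $\lambda=0$ it is a Slater determinant, nondegenerate in its sector, with energy $E_0+\frac{2\pi}L(N_{\rm L}^2+N_{\rm R}^2)+O(L^{-3})$. In this state $\langle\rho_{{\rm L},j}\rho_{{\rm R},j}\rangle=N_{\rm L}N_{\rm R}/L^2$. Hence, to first order in $\lambda$,

$$
E-E_0=\frac1L\Big[\Big(\pi+\frac\lambda4\Big)(Q^{\rm V})^2+\Big(\pi-\frac\lambda4\Big)(Q^{\rm A})^2\Big]+O(L^{-3}).\tag{9}
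$$

This is the change of the Luttinger parameter produced by the Thirring coupling [10]. The standard renormalization group argument then identifies the infrared limit at small $\lambda$ with the Thirring conformal field theory (CFT). We do not prove that identification, and none of our theorems uses it.

### D. How local can the axial charge be?

The charge (4) is not ultra-local. This turns out to be unavoidable.

Let $w:[0,\infty)\to[0,\infty)$ be nondecreasing and subadditive. Call a translation-invariant linear or bilinear fermion operator *$w$-local* if its amplitudes $u_n$ at distance $n$ obey $\sum_ne^{w(|n|)}|u_n|<\infty$. Call a bilinear charge *axial* if its number-conserving part is $\sum_k\mu(k)n_k$ plus a constant, with $\mu(0)=1$ and $\mu(\pi)=-1$. For $Q^{\rm A}$ we have $\mu=\cos\theta$.

In the next theorem, Hamiltonians are translation-invariant polynomials in the $c_j,c_j^\dagger$ with absolutely summable, $L$-independent coefficients.

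**Theorem 2.** *(a) If $\int_1^\infty w(x)x^{-2}dx<\infty$, then $\theta$ and $f$ can be chosen so that $Q^{\rm A}$, $\psi_{\rm L}$ and $\psi_{\rm R}$ are $w$-local.*

*(b) If the integral diverges, then any Hamiltonian that commutes, for all large $L$, with $Q^{\rm V}$ and with a $w$-local axial bilinear is quadratic.*

*(c) For finite-range Hamiltonians, the conclusion of (b) holds for every $w$.*

The proof is in Appendix B. Tails as small as $e^{-|n|/\log^2|n|}$ allow interactions. Tails of size $e^{-|n|/\log|n|}$ or smaller, including exponential and finite-range ones, do not. The absence of interactions in Ref. [4] is therefore a consequence of the decay rate of the charge, and is not required by the anomaly.

### E. Comparison with earlier constructions

Villain and rotor models have commuting vector and axial charges and a tunable interaction [8,9]. The lattice map of Ref. [11] realizes the full chiral symmetry of free fermions. All of these have infinite-dimensional sites. The clock model of Ref. [12] has finite-dimensional sites and keeps a discrete chiral symmetry. Integrable clock chains provide interacting Onsager-symmetric models at special couplings [13]. To our knowledge, Eq. (7) is the first model with finite-dimensional sites in which both U(1) symmetries are exact and locality preserving while the Thirring coupling varies freely.

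The idea of using smooth, compactly supported functions of momentum in a chiral charge appears in the work of Gioia and Thorngren [14]. Their charges of this kind are unquantized and act on free fermions. Singh studied the trade-off between quantization and locality [15]. Quantized charges that jump in momentum space, and so have power-law tails, go back to Ref. [16].

The derivation of a Schwinger term from an inert Fermi sea is due to Mattis and Lieb [10]. Su recently obtained a finite-lattice Schwinger term that is central on a low-energy sector [17]. Here it holds for rapidly decaying quantized densities, on the low-energy eigenstates of an interacting Hamiltonian.

## IV. Gauging the two symmetries

We call an operator *almost local* if it has the form $\sum_x\sum_{r\ge0}h_{x,r}$, where $h_{x,r}$ is Hermitian, even under fermion parity, and supported within distance $r$ of $x$, and

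$$
\sum_r(1+r)^\sigma\|h_{x,r}\|\le J_\sigma\quad\text{for all }x\text{ and }\sigma,\tag{10}
$$

with $J_\sigma$ independent of $L$. The Hamiltonian (7) is almost local.

The function $\theta(k)-k$ is smooth, odd and periodic. Therefore

$$
T_\theta=e^{iK}T_b,\qquad K=-\frac14\sum_k\big(\theta(k)-k\big)\,\beta_{-k}\beta_k,\tag{11}
$$

where $K$ is almost local. Indeed, $[K,\beta_k]=(\theta(k)-k)\beta_k$.

The vector symmetry is on-site and is gauged by inserting Wilson lines. By Eq. (11), $T_\theta^{-1}HT_\theta$ is an almost local Hamiltonian for which the axial symmetry is on-site, so the same procedure gauges that symmetry. As in Ref. [4], each U(1) can be gauged separately, now in the presence of interactions.

## V. The anomaly as an obstruction to gapped interacting phases

Since symmetric Hamiltonians are no longer free, gaplessness needs a new proof. We work in a setting that does not assume bilinear charges or translation invariance.

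### A. An odd number of Dirac fermions

Let each site carry a finite-dimensional, $\mathbb Z_2$-graded Hilbert space. Let $Q^{\rm V}=\sum_jq_j^{\rm V}$ be on-site. Let $\hat Q^{\rm A}=\sum_j\hat q_j^{\rm A}$, where the $\hat q_j^{\rm A}$ commute with one another and are supported within a fixed distance $r_0$ of $j$. All densities are even, Hermitian and uniformly bounded, and each has integer-spaced eigenvalues. We assume that on intervals $[u,v]$

$$
\exp\Big(i\pi\sum_{j=u}^v\hat q_j^{\rm A}\Big)\ \propto\ \Gamma_u\,\Gamma'_v\,\exp\Big(i\pi\sum_{j=u}^vq_j^{\rm V}\Big),\tag{12}
$$

where $\Gamma_u$ and $\Gamma_v'$ are **fermionic** (odd) unitaries supported within $r_0$ of $u$ and $v$. The axial charge is

$$
Q^{\rm A}=e^{iK}\hat Q^{\rm A}e^{-iK},
$$

where $K$ is any almost local operator that commutes with $e^{i\pi Q^{\rm V}}$. We call such a $(Q^{\rm V},Q^{\rm A})$ an *odd pair*.

The Onsager charges $(Q_0,Q_1)$ form an odd pair with $K=0$. Indeed, $e^{i\pi q^{\rm V}_j}=-a_jb_j$ and $e^{i\pi\hat q^{\rm A}_j}=-a_jb_{j+1}$, so $\Gamma_u=b_u$ and $\Gamma_v'=b_{v+1}$. By Eq. (11), the charges of Section III are an odd pair as well.

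A pair stays odd when we stack it with any system that obeys Eq. (12) with even $\Gamma$'s. This includes:

- on-site ancillas whose two charges have the same $\pi$ rotation;
- any even number of further copies;
- ancillas with charges $(Q_0,Q_{2n})$.

Ref. [6] checked robustness for examples of the last two kinds by classifying the symmetric Hamiltonians. The following theorem covers all three, and allows any interacting dressing $K$.

**Theorem 3.** *Let $(Q^{\rm V},Q^{\rm A})$ be an odd pair. Let $H$ be almost local, with $[Q^{\rm V},H]=0$ and $i[Q^{\rm A},H]=\varepsilon H'$, where $H'$ is almost local and $0\le\varepsilon\le1$. There are constants $C,\kappa>0$, depending only on $r_0$ and on the bounds on the densities, $H$, $H'$ and $K$, such that the following hold for $L\ge C$.*

*(a) The lowest energies with even and odd fermion parity differ by at most $C(1/L+\sqrt\varepsilon)$.*

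*(b) If $\varepsilon=0$, then for each integer $1\le M\le\kappa L$ there are at least $2^{M-2}$ eigenstates with energy at most $E_0+CM^2/L$.*

*(c) If $\varepsilon=0$, then for $0<T\le\kappa$,*

$$
-T\log{\rm tr}\,e^{-H/T}\le E_0-\kappa LT^2+T .
$$

Part (b) excludes every gapped phase with a bounded ground state degeneracy, including those with spontaneously broken symmetries. Parts (b) and (c) have the scaling of a CFT, and $H_0$ shows that their exponents cannot be improved. Unlike the central charge bounds of Refs. [18], they do not assume a CFT description. Part (a) applies even when the axial symmetry is explicitly broken.

The proof, in Appendix C, runs as follows. We twist slowly by $\pi$ with $Q^{\rm A}$ and undo the twist with $Q^{\rm V}$. By Eq. (12), the result is a local fermionic unitary. It costs energy $O(1/\ell)$ when spread over $\ell$ sites. Such operators anticommute when placed in disjoint intervals, and so they create many independent low-energy states.

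The slow twist is that of Lieb, Schultz and Mattis, in the local form of Affleck and Lieb [19]. Equation (12) expresses the fact that the ground states of $Q_0$ and $Q_1$ differ by a Kitaev chain [6]. Ando and Ohmori identified such mismatches between two symmetries as a general mechanism for gaplessness [20]. Theorem 3 turns the mechanism into bounds on the spectrum.

### B. Any number of Dirac fermions

Oddness is necessary in Theorem 3. The gapped two-flavor Hamiltonian $\frac i2\sum_j(a^1_ja^2_j+b^1_jb^2_j)$ of Ref. [6] commutes with every diagonal $Q_n$, and hence with our charges.

Ref. [6] excludes this possibility by imposing CPT. We show that, without CPT, a symmetric gap still requires a perturbation at the cutoff scale. This holds for any number of flavors and for arbitrary interactions.

**Theorem 4.** *Take $N\ge1$ copies of the chain of Section III, with $H_0$, $Q^{\rm V}$ and $Q^{\rm A}$ summed over the copies, and let $L\ge4\pi/\delta$. Let $H=H_0+V$ be almost local and commute with both charges. Consecutive distinct eigenvalues $E<E'$ of $H$ obey $E'-E\le C/L$ in either of the following cases:*

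*(a) $E-E_0+2\|V\|\le\kappa_\theta NL$, where $\kappa_\theta=\cos2\delta/(\pi\max|\theta'|)$;*

*(b) $V$ is a chiral interaction of any strength, possibly mixing the flavors, and $E<E_0+2\cos2\delta$.*

The proof, in Appendix D, combines the Schwinger term with a double-commutator estimate of the kind used for Goldstone's theorem [21].

## VI. Conclusion

One complex fermion per site is enough to support exact, quantized vector and axial charges together with a Thirring interaction. The non-commutativity demanded by the no-go theorems can be confined to modes at the cutoff. Below the cutoff, the charges commute and the anomaly takes its continuum form exactly. The two charges force a gapless spectrum with at least Cardy growth. The price is a tail in the axial charge, whose optimal decay is given by Theorem 2.

That theorem concerns bilinear charges with one fermion per site. It remains open whether non-bilinear charges of finite range can allow a continuously variable Thirring coupling. It would also be interesting to apply the construction to the Onsager symmetries in 3+1D [7,14].

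## Appendix A: The current algebra on the frozen subspace

We prove Theorem 1(c). Its last sentence holds because densities of the same kind commute. In momentum space,

$$
Q^{\rm V}(p)=\frac i2\sum_k\alpha_{-k-p}\beta_k,\qquad Q^{\rm A}(p')=\frac i2\sum_kt(k)\,\alpha_{-k-p'}\beta_k .
$$

Write ${:}xy{:}=\frac12[x,y]$. The relations $\{\alpha_u,\alpha_v\}=\{\beta_u,\beta_v\}=2\delta_{u+v,0}$ give

$$
[\alpha_u\beta_v,\alpha_{u'}\beta_{v'}]=-2\delta_{u+u',0}\,{:}\beta_v\beta_{v'}{:}-2\delta_{v+v',0}\,{:}\alpha_u\alpha_{u'}{:}\,.
$$

With $P=p+p'$, it follows that

$$
[Q^{\rm V}(p),Q^{\rm A}(p')]=\frac12\sum_kt(k)\big({:}\beta_{-k-P}\beta_k{:}+{:}\alpha_{k-p}\alpha_{-k-p'}{:}\big).\tag{A.1}
$$

The first product is odd under $k\to-k-P$, and the second under $k\to p-p'-k$. We may therefore replace their coefficients by

$$
\tfrac12\big[t(k)-t(-k-P)\big]\quad\text{and}\quad\tfrac12\big[t(k)-t(p-p'-k)\big].
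$$

On each interval in Eq. (3), $t$ is constant and invariant under $k\to-k$. Hence the first coefficient vanishes unless the segment from $k$ to $k+P$ comes within $\delta$ of $\pm\pi/2$. The same holds for the second coefficient and the segment from $k$ to $k+p'-p$. Since $|p|,|p'|\le\delta/2$, every surviving product contains one mode of $F$ near $\pi/2$ and one near $-\pi/2$.

For $k\in F$ near $\pi/2$, both $\alpha_k$ and $\beta_k$ annihilate $\mathcal H_{\rm fr}$. Each surviving product thus acts on $\mathcal H_{\rm fr}$ as a number, which is zero unless $P=0$. For $P=0$ we can evaluate this number in any frozen state.

In any state that commutes with $Q^{\rm V}$,

$$
\langle{:}\alpha_{-k}\alpha_k{:}\rangle=\langle{:}\beta_{-k}\beta_k{:}\rangle=\langle n_k-n_{-k}\rangle\equiv m_k .
$$

In such a state Eq. (A.1) becomes

$$
\big\langle[Q^{\rm V}(p),Q^{\rm A}(-p)]\big\rangle=\frac12\sum_km_k\,\big[t(k)-t(k+p)\big].\tag{A.2}
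$$

In the ground state of $H_0$, $m_k=-1$ for $0<k<\pi$ and $m_k=1$ for $-\pi<k<0$. For $p=2\pi n/L$, the sum over each half of the Brillouin zone telescopes to $n[t(\pi)-t(0)]=-2n$. The right side of Eq. (A.2) is therefore $-2n=-pL/\pi$. ∎

## Appendix B: Optimal locality of the axial charge

**Proof of Theorem 2(a).** Set $\tilde w(x)=w(x)+\sqrt x$. This weight is subadditive, and its integral also converges. The periodic functions with $\sum_ne^{\tilde w(|n|)}|u_n|<\infty$ therefore form a Banach algebra $\mathbb A$ of smooth functions.

We use a classical construction of a bump function [22]. For each integer $m\ge m_0$, take $N_m=\lceil2\tilde w(2^{m+1})\rceil$ copies of the uniform probability distribution on $[-e2^{-m},e2^{-m}]$. Let $\eta$ be the convolution of all of them. Convergence of the integral gives $\sum_mN_m2^{-m}<\infty$, so $\eta$ is supported in $(-\delta,\delta)$ when $m_0$ is large.

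For $2^m\le|x|<2^{m+1}$, each of the $N_m$ corresponding factors in the Fourier transform $\hat\eta(x)$ has modulus at most $1/e$. All other factors have modulus at most 1. Thus $|\hat\eta(x)|\le e^{-2\tilde w(|x|)}$ for $|x|\ge2^{m_0}$, and the periodization of $\eta$ belongs to $\mathbb A$.

Define $\theta$ by $\theta(0)=0$ and $\theta'(k)=\pi[\eta(k-\frac\pi2)+\eta(k+\frac\pi2)]$. Then Eq. (3) holds and $\theta(k)-k\in\mathbb A$. Hence $t=e^{ik}e^{i(\theta-k)}\in\mathbb A$. For $f$, take the convolution of $\eta$ with the indicator function of $|k|\le\frac\pi2-3\delta$, which also lies in $\mathbb A$. ∎

**Proof of Theorem 2(b) and (c).** We use Levinson's theorem [22]: if a finite complex measure $\mathfrak m$ on $\mathbb R$ satisfies

$$
\int_1^\infty x^{-2}\log\frac1{|\mathfrak m|([x,\infty))}\,dx=\infty
$$

and its Fourier transform vanishes on an interval, then $\mathfrak m=0$. Under the hypothesis of (b), it follows that a periodic function with $\sum_ne^{w(|n|)}|u_n|<\infty$ that vanishes on an interval is identically zero.

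Since $H$ conserves $Q^{\rm V}$, its normal-ordered form is

$$
H=\sum_nL^{1-n}\sum_{\sum k_i=\sum k_i'}V_n(k;k')\,\gamma^\dagger_{k_1}\cdots\gamma^\dagger_{k_n}\gamma_{k_1'}\cdots\gamma_{k_n'} .
$$

Each $V_n$ is antisymmetric in the $k_i$ and in the $k_i'$. It is continuous on the torus of momenta that are conserved modulo $2\pi$.

Averaging the axial charge over the vector U(1) shows that $H$ commutes with $\sum_k\mu(k)n_k$. The commutator multiplies each monomial by

$$
G=\sum_i\mu(k_i)-\sum_i\mu(k_i').
$$

Hence $GV_n=0$ at all allowed momenta. These become dense as $L\to\infty$, so $GV_n=0$ on the whole torus.

Suppose $V_n\ne0$ for some $n\ge2$. Then $G=0$ on an open set. Compare $G$ at $(k_1,k_2)$ and at $(k_1+p,k_2-p)$, with the other momenta fixed. For all small $p$,

$$
\mu(k_1+p)-\mu(k_1)=\mu(k_2)-\mu(k_2-p).\tag{B.1}
$$

We can vary $k_1$ over an interval at fixed $k_2$, compensating with $k_1'$. So $\mu(k+p)-\mu(k)$ is constant on an interval, and by Levinson's theorem it is constant everywhere. Its mean is zero, so $\mu(k+p)=\mu(k)$ for all $k$ and all small $p$. Then $\mu$ is constant, which contradicts $\mu(0)\ne\mu(\pi)$.

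If $H$ has finite range, a nonzero $V_n$ is a trigonometric polynomial and is nonzero on a dense set. Then $G\equiv0$ by continuity. Equation (B.1) holds everywhere and gives the same contradiction. ∎

## Appendix C: Low-energy states from fermionic twist operators

We prove Theorem 3. Constants denoted $C$ or $C_\sigma$ may change from line to line, and never depend on $L$, $\ell$ or $\varepsilon$. The symbol $O(\ell^{-\infty})$ denotes an operator whose norm is at most $C_\sigma\ell^{-\sigma}$ for every $\sigma$. We write $d$ for distance on the ring and $X^r$ for the $r$-neighborhood of $X$. An even operator commutes with every operator whose support is disjoint from its own.

### 1. Locality estimates

For an even operator $A$, let $\|A\|_{x,\sigma}$ be the infimum of $\sum_r(1+r)^\sigma\|A_r\|$ over decompositions $A=\sum_rA_r$ with $A_r$ even and supported in $\{x\}^r$.

We use the Lieb-Robinson bound in the following standard form [23]. Let $K$ be almost local, let $|\tau|\le1$, and let $A$ be even and supported in an interval $X$. Let $\mathbb E_r$ be the trace-preserving conditional expectation onto $X^r$. Then

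$$
\big\|(1-\mathbb E_r)\big(e^{i\tau K}Ae^{-i\tau K}\big)\big\|\le C_\sigma|X|(1+r)^{-\sigma}\|A\| .\tag{C.1}
$$

Telescoping in $r$ gives $\|e^{\pm iK}Ae^{\mp iK}\|_{x,\sigma}\le C_\sigma\|A\|_{x,\sigma+1}$.

Let $Q$ stand for $Q^{\rm V}$ or $Q^{\rm A}$, the latter with densities $e^{iK}\hat q^{\rm A}_je^{-iK}$. Conjugation by $e^{i\vartheta Q^{\rm V}}$ or $e^{i\vartheta\hat Q^{\rm A}}$ enlarges supports by at most $2r_0$. Hence, uniformly in $\vartheta$,

$$
\|e^{i\vartheta Q}Ae^{-i\vartheta Q}\|_{x,\sigma}\le C_\sigma\|A\|_{x,\sigma+2}.\tag{C.2}
$$

Write $Q(\phi)=\sum_j\phi_jq_j$. Call $\phi$ an *$\ell$-profile* if it is supported in an interval $X$ with $|X|\le7\ell$, and obeys $|\phi_x|\le\pi$ and $|\phi_x-\phi_y|\le2\pi d(x,y)/\ell$. Set $u_x=(1+d(x,X))^{-2}$, so that $\sum_xu_x\le C\ell$. Then

$$
\|[Q(\phi),A]\|_{x,\sigma}\le C_\sigma u_x\|A\|_{x,\sigma+6},\qquad\|[Q(\phi-\phi_x),A]\|_{x,\sigma}\le\frac{C_\sigma u_x}{\ell}\|A\|_{x,\sigma+6}.\tag{C.3}
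$$

To see this, first take $Q=Q^{\rm V}$ or $\hat Q^{\rm A}$. Only densities within $r+r_0$ of $x$ fail to commute with $A_r$. The two commutators with $A_r$ are thus bounded by $C(1+r)\|A_r\|$ and $C(1+r)^2\|A_r\|/\ell$. They vanish unless $d(x,X)\le r+r_0$, in which case $1\le C(1+r)^2u_x$. Summing over $r$ gives Eq. (C.3) with $\sigma+4$. Conjugating by $e^{\pm iK}$ costs two more powers.

Now write $H=\sum_xh_x$ with $h_x=\sum_rh_{x,r}$. Let $\bar h_x$ be the average of $e^{i\vartheta Q}h_xe^{-i\vartheta Q}$ over $\vartheta\in[0,2\pi]$, and let $\bar H=\sum_x\bar h_x$. Because the charge is quantized, $\bar h_x$ commutes with $Q$. Therefore

$$
-i[Q(\phi),\bar H]=\sum_xj_x,\qquad j_x=-i[Q(\phi-\phi_x),\bar h_x],\qquad\|j_x\|_{x,\sigma}\le\frac{C_\sigma u_x}\ell .\tag{C.4}
$$

Each $j_x$ also commutes with $Q$. Applying Eq. (C.3) again, for $\phi'=\phi$ or its complex conjugate, gives

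$$
\big\|[Q(\phi'),[Q(\phi),\bar H]]\big\|\le C\sum_x\frac{u_x}{\ell^2}\le\frac C\ell .\tag{C.5}
$$

For $Q=Q^{\rm V}$ we have $\bar H=H$. For $Q=Q^{\rm A}$, the difference $H-\bar H$ is an average of integrals of $-\varepsilon\,e^{i\vartheta Q}H'e^{-i\vartheta Q}$. By Eqs. (C.2) and (C.3), its single and double commutators with $Q^{\rm A}(\phi)$ have norm at most $C\varepsilon\ell$.

### 2. The energy of a double twist

Let $\ell_0\le\ell\le L/10$, where $\ell_0$ is a constant multiple of $1+r_0$. Let $\phi$ rise linearly from $0$ to $\pi$ on $X_1=[a,a+\ell]$, equal $\pi$ up to $a+5\ell$, and fall linearly to $0$ on $X_2=[a+5\ell,a+6\ell]$. Define

$$
U_{\rm V}=e^{iQ^{\rm V}(\phi)},\qquad U_{\rm A}=e^{iQ^{\rm A}(\phi)},\qquad Y=U_{\rm A}U_{\rm V}^\dagger .
$$

Let $\omega$ be the normalized projector onto the ground states of $H$, with expectation values $\omega(\cdot)$. It commutes with $H$ and $Q^{\rm V}$. For a unitary $W$, define its *cost*

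$$
e(W)=\omega(W^\dagger HW)-E_0\ge0 .
$$

Set $\Delta_\ell=1/\ell+\varepsilon\ell$. We claim that

$$
e(Y)\le C\Delta_\ell .\tag{C.6}
$$

By Taylor's formula and the estimates above,

$$
U_{\rm A}^\dagger HU_{\rm A}=H+\mathcal J+O(\Delta_\ell),\qquad\mathcal J=-i[Q^{\rm A}(\phi),H]=\sum_xj_x+O(\varepsilon\ell).
$$

We conjugate this by $U_{\rm V}$ and evaluate it in $\omega$. Any commutator with $H$ has zero expectation value in $\omega$. Thus $\omega(\mathcal J)=0$, and Eq. (C.5) gives $\omega(U_{\rm V}HU_{\rm V}^\dagger)=E_0+O(1/\ell)$.

Since $\omega$ commutes with $Q^{\rm V}$, we may replace $\phi$ by $\phi-\phi_x$ in $\omega(U_{\rm V}j_xU_{\rm V}^\dagger)$. Hence

$$
\big|\omega(U_{\rm V}j_xU_{\rm V}^\dagger)-\omega(j_x)\big|\le\|[Q^{\rm V}(\phi-\phi_x),j_x]\|\le Cu_x/\ell^2 .
$$

Summing over $x$ gives $\omega(U_{\rm V}\mathcal JU_{\rm V}^\dagger)=O(\Delta_\ell)$, which proves Eq. (C.6).

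### 3. Splitting the twist into two fermionic operators

We show that

$$
Y=W_1W_2+O(\ell^{-\infty}),\tag{C.7}
$$

where $W_i$ is an odd unitary supported in $I_i=X_i^\ell$.

Let $\hat U=e^{i\hat Q^{\rm A}(\phi)}$. Write $\phi=\phi_1+\pi1_{[u,v]}+\phi_2$, with $[u,v]=[a+\ell,a+5\ell]$ and $\phi_i$ supported in $X_i$. Equation (12) gives $\hat UU_{\rm V}^\dagger=w_1w_2$, where, up to a phase,

$$
w_1=e^{i\hat Q^{\rm A}(\phi_1)}\,\Gamma_u\,e^{-iQ^{\rm V}(\phi_1)},\qquad w_2=e^{i\hat Q^{\rm A}(\phi_2)}\,\Gamma'_v\,e^{-iQ^{\rm V}(\phi_2)} .
$$

The $w_i$ are odd unitaries supported in $X_i^{\ell/4}$. If $K=0$, this already proves Eq. (C.7).

In general $Y=Z(1)\,w_1w_2$, where $Z(\tau)=e^{i\tau K}\hat Ue^{-i\tau K}\hat U^\dagger$ solves

$$
\partial_\tau Z=iD(\tau)Z,\qquad D(\tau)=e^{i\tau K}\big(K-\hat UK\hat U^\dagger\big)e^{-i\tau K}.
$$

By averaging over conjugation by $e^{i\pi Q^{\rm V}}$, we may assume that each term $K_{x,r}$ commutes with $e^{i\pi Q^{\rm V}}$.

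A term whose supporting interval avoids both sets $X_i^{\ell/4}$ lies where $\phi$ is constant and equal to $0$ or $\pi$. It therefore commutes with $\hat U=w_1w_2U_{\rm V}$. Among the other terms, those with $r>\ell/8$ have total norm $O(\ell^{-\infty})$ by Eq. (10). The rest lie in one of the sets $X_i^{\ell/2}$ and stay there after conjugation by $\hat U$. Thus

$$
K-\hat UK\hat U^\dagger=D_1+D_2+O(\ell^{-\infty}),
$$

with $D_i$ even, Hermitian, supported in $X_i^{\ell/2}$, and of norm at most $C\ell$.

By Eq. (C.1), $D(\tau)=D_1(\tau)+D_2(\tau)+O(\ell^{-\infty})$, with $D_i(\tau)$ even, Hermitian and supported in $I_i$. Let $Z_i$ solve $\partial_\tau Z_i=iD_i(\tau)Z_i$ with $Z_i(0)=1$. Duhamel's formula gives $Z(1)=Z_1(1)Z_2(1)+O(\ell^{-\infty})$. Equation (C.7) follows with $W_i=Z_i(1)w_i$.

### 4. The cost of the fermionic operators

Because $\|H\|$ is extensive, we must check that the error $B=Y-W_1W_2$ has little effect on the energy. Let $I=[a-\ell,a+7\ell]$.

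The terms $h_x$ with $d(x,I)\le2\ell$ contribute $O(\ell^{-\infty})$ to $[H,B]$. Suppose instead that $d=d(x,I)>2\ell$. By Eq. (C.1), $B$ is within $C_\sigma\ell d^{-\sigma}$ of an operator supported in $I^{d/2}$. Also, $h_x$ is within $C_\sigma d^{-\sigma}$ of an even operator supported in $\{x\}^{d/3}$. These two approximants commute. Summing over $x$ gives $[H,B]=O(\ell^{-\infty})$.

With $W=W_1W_2$, we have

$$
Y^\dagger HY-W^\dagger HW=Y^\dagger[H,B]+B^\dagger[H,W],\qquad\|[H,W]\|\le C\ell .
$$

Hence $e(W_1W_2)\le C\Delta_\ell$.

Next, let $W_1,\dots,W_m$ be odd unitaries supported in intervals of length at most $4\ell$, at mutual distances at least $2\ell$. For $S\subset\{1,\dots,m\}$, let $W_S$ be the ordered product over $S$. We claim that

$$
\Big|e(W_S)-\sum_{i\in S}e(W_i)\Big|\le C|S|/\ell .\tag{C.8}
$$

A term $h_{x,r}$ that meets at most one of the intervals with $i\in S$ contributes equally to $e(W_S)$ and to the sum. A term that meets $n\ge2$ of them has $r\ge\ell$, and contributes at most $(2n+2)\|h_{x,r}\|\le3n\|h_{x,r}\|$ to the difference. By Eq. (10), the terms with $r\ge\ell$ that meet a given interval have total norm $O(\ell^{-\infty})$. This proves Eq. (C.8).

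Applying it to $W_1W_2$, and using $e(W_i)\ge0$, we obtain

$$
e(W_i)\le C\Delta_\ell .\tag{C.9}
$$

**Proof of (a).** If there are ground states of both parities, there is nothing to prove. Otherwise $W_1\omega W_1^\dagger$ has the parity opposite to that of $\omega$, and its energy is at most $E_0+C\Delta_\ell$. Take $\ell=\min\{\lfloor L/10\rfloor,\max(\ell_0,\lceil\varepsilon^{-1/2}\rceil)\}$, which is $\lfloor L/10\rfloor$ when $\varepsilon=0$. Then $\Delta_\ell\le C(1/L+\sqrt\varepsilon)$.

### 5. Counting states

Now let $\varepsilon=0$ and $1\le M\le L/(10\ell_0)$. Take $\ell=\lfloor L/10M\rfloor$, and repeat the construction at $M$ positions $a$ spaced by $10\ell$. This gives $2M$ odd unitaries whose supports are at mutual distances at least $2\ell$. Define

$$
\rho=4^{-M}\sum_SW_S\,\omega\,W_S^\dagger .
$$

We claim that

$$
{\rm tr}\,\rho H\le E_0+C_1M^2/L,\qquad{\rm tr}\,\rho^2\le2^{-M}.\tag{C.10}
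$$

The first bound follows from Eqs. (C.8) and (C.9). For the second, convexity lets us replace $\omega$ by a pure state. Then

$$
{\rm tr}\,\rho^2=16^{-M}\sum_{S',S}|\langle W_{S'}^\dagger W_S\rangle|^2 .
$$

Fix $S'$, and set $V_i=W_i^\dagger$ for $i\in S'$ and $V_i=W_i$ otherwise. Then $W_{S'}^\dagger W_S=\pm V_R$, where $R$ is the symmetric difference of $S$ and $S'$.

The $V_i$ anticommute with one another, and $V_i^2$ commutes with all of them. Let $\zeta_i$ be a unitary square root of $V_i^2$ that is a function of $V_i^2$. Then the $\xi_i=V_i\zeta_i^{-1}$ are $2M$ Majorana operators.

Their $4^M$ products form an orthogonal basis of the $2^M\times2^M$ matrices. In any state, $\sum_R|\langle\xi_R\rangle|^2$ is therefore $2^M$ times the purity of the restricted state, and so is at most $2^M$. On each joint eigenspace of the $\zeta_i$, the operator $V_R$ equals $\xi_R$ up to a phase. These eigenspaces are preserved by every $V_R$, so Jensen's inequality gives $\sum_R|\langle V_R\rangle|^2\le2^M$. Summing over the $4^M$ choices of $S'$ proves Eq. (C.10).

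**Proof of (b).** Let $\Pi$ project onto energies at most $E_0+2C_1M^2/L$. Markov's inequality gives ${\rm tr}\,\rho\Pi\ge\frac12$. By the Cauchy-Schwarz inequality, $\frac14\le{\rm tr}\,\rho^2\;{\rm tr}\,\Pi$. Hence ${\rm tr}\,\Pi\ge2^{M-2}$.

**Proof of (c).** The entropy of $\rho$ is at least $-\log{\rm tr}\,\rho^2\ge M\log2$. The Gibbs variational principle gives

$$
-T\log{\rm tr}\,e^{-H/T}\le E_0+C_1M^2/L-TM\log2 ,
$$

which also holds for $M=0$. Take $M=\lfloor LT\log2/(2C_1)\rfloor$, which is allowed when $T$ is below a constant. The right side is then at most

$$
E_0-\tfrac12TM\log2\le E_0-\frac{(\log2)^2}{4C_1}LT^2+T .\qquad∎
$$

## Appendix D: A gap bound from the Schwinger term

We prove Theorem 4. Let $\Pi$ project onto energies at most $E$, and now let $\omega=\Pi/{\rm tr}\,\Pi$. For an operator $A$, define in an energy eigenbasis

$$
s(A)=\frac1{{\rm tr}\,\Pi}\sum_{E_a\le E<E_b}\big(|A_{ab}|^2+|A_{ba}|^2\big).
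$$

In $\omega([A,B])$, the terms with both states in the range of $\Pi$ cancel. The Cauchy-Schwarz inequality therefore gives

$$
|\omega([A,B])|^2\le s(A)\,s(B).
$$

The same cancellation occurs in

$$
\omega([A^\dagger,[H,A]])=\frac1{{\rm tr}\,\Pi}\sum_{E_a\le E}\sum_b(E_b-E_a)\big(|A_{ab}|^2+|A_{ba}|^2\big),
$$

so this quantity is at least $(E'-E)\,s(A)$.

Take $A=Q^{\rm V}(p)$ and $B=Q^{\rm A}(-p)$ with $p=2\pi/L$. The functions $e^{\pm ipj}$ are $\ell$-profiles with $\ell=L$ and $X$ the whole ring. The derivation of Eq. (C.5) did not use Eq. (12), so it applies for any $N$ and bounds both double commutators by $C/L$. Hence

$$
(E'-E)\,\big|\omega([Q^{\rm V}(p),Q^{\rm A}(-p)])\big|\le C/L .\tag{D.1}
$$

In case (b), the range of $\Pi$ is frozen in every flavor, by the argument for Theorem 1(b). Equation (8) then shows that the expectation value in Eq. (D.1) equals $-2N$.

In case (a), we use Eq. (A.2) summed over flavors, which applies because $\omega$ commutes with $Q^{\rm V}$. For $0<k<\pi$, write $m_k=-N+\nu_k$ with $\nu_k\ge0$. Then

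$$
\sum_{0<k<\pi}2\sin k\;\nu_k=\omega(H_0)-\min{\rm spec}\,H_0\le E-E_0+2\|V\|\le\kappa_\theta NL .
$$

The difference $t(k)-t(k+p)$ vanishes outside $F$ and is bounded by $p\max|\theta'|$. On $F$ we have $|\sin k|\ge\cos2\delta$. Consequently,

$$
\big|\omega([Q^{\rm V}(p),Q^{\rm A}(-p)])+2N\big|\le p\max|\theta'|\sum_{k\in F,\,k>0}\nu_k\le\frac{2\pi}L\max|\theta'|\,\frac{\kappa_\theta NL}{2\cos2\delta}=N .
$$

In both cases the expectation value in Eq. (D.1) has modulus at least $N$, and so $E'-E\le C/L$. ∎
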